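\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Index}{Index}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\NZ}{\mathbb N_0}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Sc}{\mathrm{Sc}}
\newcommand{\X}{\mathsf X}
\newcommand{\W}{\mathsf W}
\newcommand{\cR}{\mathscr R}
\newcommand{\cF}{\mathscr F}
\newcommand{\cH}{\mathscr H}
\newcommand{\cN}{\mathscr N}
\newcommand{\cS}{\mathscr S}
\newcommand{\cU}{\mathscr U}
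\newcommand{\fB}{\mathfrak B}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of the Fredholm Property\\ for Elliptic Operators on $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Elton proved that an asymptotically homogeneous elliptic system on $\R^n$ is Fredholm between weighted spaces, modelled on any admissible function space, when the weight avoids the spectrum of an operator pencil on the sphere. We give a short proof in which the pencil is inverted only on a bounded interval. It needs no estimates for large values of the spectral parameter and no isomorphism theorem on the cylinder. The stability of the index and the formula for its jumps are recovered as consequences.
\end{abstract}

\section{Introduction}

This paper concerns elliptic systems on $\R^n$ whose coefficients become homogeneous at infinity. The main theorem of Elton \cite{E} says that such a system is Fredholm between weighted spaces unless the weight is exceptional. The local norm may come from a large, axiomatically defined class of spaces, which need not be separable or reflexive. We derive this theorem, in the same generality, from one elementary approximation argument. For orientation we first describe the case of a scalar operator on Sobolev spaces.

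\begin{defn}
A smooth function $p$ on $\R^n$ belongs to $\Sc^\gamma$ if, in polar coordinates, $p=a(\omega)r^{-\gamma}+q$ for $r\ge1$, where $a$ is smooth and $D_x^\alpha q=o(r^{-\gamma-|\alpha|})$ as $r\to\infty$ for every $\alpha$. We call $a(\omega)r^{-\gamma}$ the \emph{principal part} of $p$.
\end{defn}

Let $A=\sum_{|\alpha|\le m}p^\alpha D_x^\alpha$ be uniformly elliptic, with $p^\alpha\in\Sc^{m-|\alpha|}$. Replacing each coefficient by its principal part gives an operator $A_0$ on $\R^n\setminus0$, and
\[
\fB(\lambda)\phi=r^{-i\lambda}A_0\bigl(r^{i\lambda+m}\phi\bigr)
\]
is a pencil of elliptic operators on $S^{n-1}$. Let $\Gamma(A)$ consist of the imaginary parts of those $\lambda$ for which $\fB(\lambda)$ is not invertible. Write $H^{p,l}_\beta$ for the space of all $u$ with $(1+|x|)^{\beta+|\alpha|}D_x^\alpha u\in L^p$ for $|\alpha|\le l$.

\begin{thm}
\label{intro}
If $1<p<\infty$, $l\in\NZ$ and $\beta+n/p\notin\Gamma(A)$, then $A:H^{p,l+m}_{\beta-m}\to H^{p,l}_\beta$ is Fredholm.
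\end{thm}

The general statement, for Douglis--Nirenberg systems and all admissible spaces, is Theorem~\ref{main} below; it is Theorem 4.22 of \cite{E}. Theorems \ref{stab} and \ref{jump} recover the accompanying results on regularity and on the index (Theorems 4.18, 4.19 and 4.23 of \cite{E}).

The idea is as follows. In the variable $t=\log r$, and after the weights have been absorbed, $A$ becomes an operator $L$ which tends to a translation invariant operator on a cylinder. Ellipticity gives $LQ=1-R$, where the kernel of $R$ is smooth and decays away from the diagonal, though not along it. It is customary to get rid of $R$ by inverting the operator on the cylinder. For the Fredholm property, however, it is enough to make $R$ \emph{small} modulo operators of finite rank. Since $R$ is smooth, discarding its high $t$-frequencies changes it by as little as we please. On the bounded interval of frequencies that remains, the pencil has a smooth inverse by hypothesis. All of this takes place at the level of kernels, and the function space enters only when a Neumann series is summed at the end.

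Section~\ref{spaces} sets up the spaces and the operators acting on them. Section~\ref{model} contains the one fact needed about the cylinder. The Fredholm property is proved in Section~\ref{fred}, and the remaining two subsections deal with the index.

\medskip

Earlier proofs belong mainly to two traditions. The first starts from the large parameter estimates of Agmon and Nirenberg \cite{AN} and of Agranovich and Vishik \cite{AV}. These give an isomorphism on the cylinder in $L^2$ \cite{K}, which is then transferred to other spaces and patched with an interior parametrix; see \cite{MP,LM}. Elton makes the transfer by means of Beals' commutator characterisation of pseudo-differential operators \cite{B}. He then proves a semi-Fredholm property, shows that the index is stable, and concludes by duality.

The second tradition is Melrose's $b$-calculus \cite{Me}; see \cite{Ma} for H\"older spaces and \cite{DL} for a concise account. It is the closest to our argument, and we take from it the plan of correcting a symbolic parametrix by a smoothing operator. Kernels with rapid off-diagonal decay, like ours, appear in the related calculi of \cite{MN,KNW}, the second of which treats Douglis--Nirenberg systems on Sobolev spaces. In the $b$-calculus the correction solves the model equation exactly, so $\fB(\lambda)^{-1}$ must be controlled along a whole line. Proposition~\ref{dense} replaces this step by a density statement. As a result we need no resolvent estimate, and we use no a priori estimate, compact embedding or dual space on $\R^n$ or on the cylinder.

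The device of cutting off the frequencies before dividing comes from Wiener's proof of his Tauberian theorem \cite{W}; the same principle lies behind $C^*$-algebraic Fredholm criteria in Hilbert spaces. In Section~\ref{jumpsec} we let the generator of translations act on a space of solutions, an idea which goes back to Lax \cite{La}.

\subsection{Notation}

We put $D=-i\partial$, $\Lambda(\eta)=(1+|\eta|^2)^{1/2}$ and $\Pi=\R\times S^{n-1}$. The space $\Sym^m$ consists of the symbols on $\R^n\times\R^n$ with $|\partial_y^\alpha\partial_\eta^{\alpha'}a|\le C_{\alpha\alpha'}\Lambda(\eta)^{m-|\alpha'|}$, and $\Sym^{-\infty}=\bigcap_m\Sym^m$.

For $\mu,\nu\in\Z^k$, a $k\times k$ differential system has \emph{order} $(\mu,\nu)$ if its $ij$th entry has order at most $\mu_j-\nu_i$, and vanishes when this number is negative. The terms of exactly these orders form the principal symbol. The system is \emph{elliptic} if this matrix is invertible at non-zero covectors. Expressions such as $r^\mu$ and $e^{\mu t}$ denote diagonal matrices, and $H^{s+\mu}=\prod_jH^{s+\mu_j}$.

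Besides elementary functional analysis we use two pieces of standard theory.
\begin{itemize}
\item[(S1)] \cite[\S18.1]{H}. Operators $a(y,D)$ with $a\in\Sym^m$ act on $\cS$ and $\cS'$. Their products and adjoints are operators of the same kind, with the expected orders and with symbols depending continuously on the data. A series of symbols whose orders tend to $-\infty$ has an asymptotic sum, which may be taken to vanish wherever all the terms do. We have $a\in\Sym^{-\infty}$ exactly when the kernel of $a(y,D)$ is smooth and all its derivatives are $O(\Lambda(y-y')^{-M})$ for every $M$; the symbol then depends continuously on the kernel.
\item[(S2)] \cite[\S19.5]{H}. An elliptic system of order $(\mu,\nu)$ on $S^{n-1}$ is Fredholm from $H^{s+\mu}$ to $H^{s+\nu}$, with kernel and index independent of $s$. Thus it is invertible for all $s$ or for none.
\end{itemize}

\section{Function spaces}
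\label{spaces}

\subsection{Admissible spaces}

\begin{defn}
\label{adm}
A Banach space $E$ with continuous inclusions $\cS(\R^n)\subset E\subset\cS'(\R^n)$ is \emph{admissible} if
\begin{itemize}
\item[(i)] its norm is translation invariant;
\item[(ii)] the map $(a,u)\mapsto a(y,D)u$ is continuous from $\Sym^0\times E$ to $E$;
\item[(iii)] pull-back is an isomorphism of $E$ for each diffeomorphism of $\R^n$ which is linear outside a compact set, and for each map $(t,w)\mapsto(t,\psi(w))$ with $\psi$ such a diffeomorphism of $\R^{n-1}$.
\end{itemize}
For $l\in\NZ$ we give $E^l=\{u: D^\alpha u\in E\text{ for }|\alpha|\le l\}$ its natural norm.
\end{defn}

Examples are the Sobolev spaces of any real order with $1<p<\infty$, the H\"older--Zygmund spaces, and the Besov and Triebel--Lizorkin scales; see \cite{T}.

\begin{rem}
Only the first kind of map in (iii) is listed in the axioms of \cite{E}. The second kind describes the changes of chart on $\Pi$. Invariance under these is used in \cite[Lemma 2.8]{E} to show that the spaces on $\Pi$ do not depend on the atlas. Conversely, that independence implies the invariance: split $u$ into finitely many pieces supported in sets $\R\times(\text{ball})$ and one piece on whose support the map is linear. So (iii) only makes explicit what is needed for the spaces of \cite{E} to be well defined.
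\end{rem}

\subsection{Weighted spaces}

For $|x|\ge1/2$ write $x=e^t\omega$, and extend $t$ to a smooth function on $\R^n$. Kernels and adjoints on $\R^n$ will refer to the measure $e^{-nt}d^nx$, which equals $dt\,d\omega$ for $|x|\ge1/2$. Fix smooth radial functions $\theta,\theta'$ such that $\theta=0$ for $|x|\le1$, $\theta=1$ for $|x|\ge2$, $\theta'=0$ for $|x|\le2/3$, and $\theta'=1$ near $\supp\theta$.

Take a finite atlas $\{\psi_c\}_{c\ge1}$ of $S^{n-1}$ and a subordinate partition of unity $\{\zeta_c\}$. Define a partition of unity on $\R^n$, with corresponding coordinates, by
\[
\chi_0=1-\theta,\quad y_0=x;\qquad
\chi_c=\theta\,\zeta_c(\omega),\quad y_c=(t,\psi_c(\omega))\quad(c\ge1).
\]
Choose $\chi'_c$ equal to $1$ near $\supp\chi_c$, with $\chi_0'\in C_0^\infty$ and otherwise $\chi'_c=\theta'\zeta_c'(\omega)$, where $\zeta'_c$ is supported in the chart. Let $Y_c$ be the operation of writing a function in the coordinates $y_c$ and extending it by zero.

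From now on, derivatives of functions on $\R^n$ are taken in the coordinates $y_c$ on $\supp\chi'_c$, unless written as $D_x$. The transition maps have bounded derivatives on these sets. A differential operator is \emph{uniform} if its coefficients and all their derivatives are bounded, and \emph{decaying} if they all tend to $0$ at infinity.

The Banach spaces of \cite{E} are, up to equivalent norms, given by
\[
\|u\|_{\X_\beta E}=\sum_c\bigl\|Y_c(\chi_ce^{\beta t}u)\bigr\|_E,
\qquad
\X^\kappa_\beta E=\prod_{j=1}^k\X_{\beta-\kappa_j}E^{\kappa_j}
\quad(\kappa\in\NZ^k).
\]
Multiplication by $e^{(\beta-\kappa)t}$ identifies $\X^\kappa_\beta E$ with the unweighted space
\[
\W^\kappa E=\prod_{j=1}^k\X_0E^{\kappa_j}.
\]
If $E$ is the $L^p$ Sobolev space of order $l$, a change of variables shows that $\X_{\beta+n/p}E$ is the space $H^{p,l}_\beta$ of the Introduction.

\subsection{Operators and kernels}

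Let $\Psi^m$ be the set of finite sums of \emph{blocks}
\begin{equation}
\label{block}
\chi'_c\,Y_c^{-1}\,a(y,D)\,Y_d\,\chi'_d,\qquad a\in\Sym^m.
\end{equation}
By (S1), $\Psi^m$ is closed under adjoints. It contains each uniform differential operator $L$ of order $m$, since $L=\sum_c\chi_c'(\chi_cL)\chi'_c$. These operators act on all distributions $u$ for which every $Y_c(\chi_cu)$ is tempered. Operator identities below are understood on that space, so they do not depend on $E$.

\begin{lem}
\label{bdd}
Let $E$ be admissible, $l,l'\in\NZ$ and $a\in\Sym^{l-l'}$. Then \eqref{block} maps $\X_0E^l$ to $\X_0E^{l'}$, with norm bounded by a continuous seminorm of $a$.
\end{lem}

\begin{proof}
Expanding the numerator of $\Lambda^{2l}/\Lambda^{2l}$ gives $1=\sum_{|\alpha|\le l}b_\alpha(\eta)\eta^\alpha$ with $b_\alpha\in\Sym^{-l}$. For $|\gamma|\le l'$ the operator $D^\gamma a(y,D)b_\alpha(D)$ has order $0$. Hence (ii) gives the required bound for $a(y,D):E^l\to E^{l'}$.

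It remains to see that $Y_d\chi'_d:\X_0E^l\to E^l$ and $\chi_c'Y_c^{-1}:E^{l'}\to\X_0E^{l'}$ are bounded. Multiplication by the cut-offs is covered by the first paragraph, so only the changes of coordinates are at issue. Each of these is either needed only on a compact set, or has the form $(t,w)\mapsto(t,\psi(w))$ with $w$ in a compact set. Near any point, a local diffeomorphism agrees with a global one which is affine outside a compact set. A finite partition of unity, with (i) and (iii), therefore deals with $E$. The chain rule then deals with $E^l$.
\end{proof}

Let $\cR$ be the Fr\'echet space of smooth $k\times k$ matrix kernels $K(x,x')$ on $\R^n\times\R^n$ which satisfy
\begin{equation}
\label{kern}
|\partial^\alpha\partial'^{\alpha'}K(x,x')|\le C_{\alpha\alpha'M}\,(1+|t-t'|)^{-M}
\quad\text{for all }\alpha,\alpha',M.
\end{equation}
We identify kernels with operators. Let $\cF\subset\cR$ consist of the kernels whose entries are finite sums of products $f(x)g(x')$ with $f,g\in C_0^\infty$. These have finite rank and range in $C_0^\infty$. Both $\cR$ and $\cF$ are closed under adjoints.

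\begin{lem}
\label{smooth}
\emph{(a)} $\cR$ consists precisely of the matrices whose entries are finite sums of blocks with symbols in $\Sym^{-\infty}$. It embeds continuously in the bounded operators on each $\W^\kappa E$.

\emph{(b)} If $K\in\cR$ and $J$ is a decaying differential operator, then $JK$ lies in the closure $\overline\cF$ of $\cF$ in $\cR$.
\end{lem}

\begin{proof}
(a) On $\supp\chi_c'$ we have $y_c=(t,0)+O(1)$. So \eqref{kern} is the kernel estimate of (S1) in the coordinates $y_c,y'_d$. Write $K=\sum_{c,d}\chi_cK\chi_d$ and use Lemma~\ref{bdd}.

(b) Each derivative of $JK$, multiplied by any power of $1+|t-t'|$, tends to $0$ as $t+t'\to\infty$. Indeed, either $t$ is large, and the coefficients of $J$ are small, or $|t-t'|$ is large, and we may increase $M$ in \eqref{kern}. Thus $JK$ is the limit of its smooth truncations to compact sets. A kernel in $C_0^\infty(\R^n\times\R^n)$ lies in $\overline\cF$, as one sees by expanding it in a Fourier series on a large cube and multiplying by a product cut-off.
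\end{proof}

\section{Model problems}
\label{model}

A \emph{model operator} is an elliptic system $B=B(\omega,D_t,D_\omega)$ on $\Pi$, of some order $(\mu,\nu)$, whose coefficients do not depend on $t$. Its pencil is
\[
\fB(\lambda)=B(\omega,\lambda,D_\omega):H^\mu(S^{n-1})\to H^\nu(S^{n-1}).
\]
Each $\fB(\lambda)$ is elliptic, since its principal symbol is a restriction of that of $B$. We call $B$ \emph{regular} if $\fB(\lambda)$ is invertible for all real $\lambda$.

The adjoint $B^*$ is a model operator of order $(-\nu,-\mu)$, with pencil $\fB(\lambda)^*$ for real $\lambda$. By (S2) it is regular whenever $B$ is. Let $\cS(\Pi)$ be the space of smooth $\C^k$-valued functions all of whose derivatives decrease rapidly in $t$.

\begin{lem}
\label{approx}
If $B$ is regular, there are continuous linear maps $G_\eps$ on $\cS(\Pi)$ which commute with translations in $t$ and satisfy $BG_\eps f\to f$ as $\eps\to0$, uniformly for $f$ in bounded subsets of $\cS(\Pi)$.
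\end{lem}

\begin{proof}
Choose $\varphi\in C_0^\infty(\R)$ with $\varphi(0)=1$. Using the Fourier transform in $t$, set
\[
\widehat{G_\eps f}(\lambda)=\varphi(\eps\lambda)\,\fB(\lambda)^{-1}\hat f(\lambda).
\]
For every $s$, the polynomial $\fB(\lambda):H^{s+\mu}\to H^{s+\nu}$ is invertible on $\R$ by (S2), so its inverse is smooth in norm. The multiplier defining $G_\eps$ is therefore smooth and \emph{compactly supported}, and it acts continuously on $\cS(\Pi)=\bigcap_s\cS(\R;H^s)$. Finally $BG_\eps=\varphi(\eps D_t)$, and $1-\varphi(\eps\lambda)$ is $O(\eps\Lambda(\lambda))$ together with each of its derivatives.
\end{proof}

No bound on $G_\eps$ as $\eps\to0$ will be needed.

\section{Main results}

\subsection{The class of operators}

\begin{defn}
Let $\mu,\nu\in\NZ^k$. A system $A$ of order $(\mu,\nu)$ on $\R^n$ is an \emph{admissible elliptic operator} if the coefficient of $D_x^\alpha$ in $A_{ij}$ belongs to $\Sc^{\mu_j-\nu_i-|\alpha|}$, and the principal symbol satisfies
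\[
|\det a(x,\xi)|\ge C>0\qquad\text{for }x\in\R^n,\ |\xi|=1.
\]
Let $A_0$ be obtained by replacing the coefficients by their principal parts. Define $B$ on $\Pi$ by $A_0=r^\nu Br^{-\mu}$, where $r=e^t$, and let $\fB$ be its pencil. We put
\[
\Gamma(A)=\{\im\lambda:\fB(\lambda)\text{ is not invertible}\}.
\]
\end{defn}

Write $A^{(\beta)}$ for the map $A:\X^\mu_\beta E\to\X^\nu_\beta E$. Removing the weights turns it into
\[
L_\beta=e^{(\beta-\nu)t}\,A\,e^{(\mu-\beta)t}:\W^\mu E\to\W^\nu E.
\]
On $\Pi$ the operators $r^{|\alpha|}D_x^\alpha$ have coefficients independent of $t$, and $e^{\beta t}D_te^{-\beta t}=D_t+i\beta$. For $r\ge1/2$ the principal symbol of $L_\beta$ is $a(x,r\xi)$, and $r|\xi|$ is the length of $\xi$ in the metric of $\Pi$. Hence $L=L_\beta$ has the following properties.
\begin{itemize}
\item[(L1)] $L$ is uniform, and the determinant of its principal symbol is bounded away from $0$ on unit covectors in each of the coordinates $y_c$ over $\supp\chi_c'$.
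\item[(L2)] $L\theta-\theta B_L$ is decaying for some model operator $B_L$.
\end{itemize}
Here $B_L=B(\omega,D_t+i\beta,D_\omega)$, which is elliptic as one sees by letting $t\to\infty$ in (L1). It is regular exactly when $\beta\notin\Gamma(A)$. By Lemma~\ref{bdd}, $L_\beta$ and $A^{(\beta)}$ are bounded.

\subsection{The Fredholm property}
\label{fred}

In the next three results $L$ is any system of order $(\mu,\nu)\in\Z^k\times\Z^k$ which satisfies (L1) and (L2) with $B_L$ regular. The first is the usual symbolic construction.

\begin{lem}
\label{local}
There is a matrix $Q$ with $Q_{ij}\in\Psi^{\nu_j-\mu_i}$ such that $LQ=1-R$ with $R\in\cR$.
\end{lem}

\begin{proof}
Work in the coordinates $y=y_c$, and let $\ell(y,\eta)$ be the principal symbol of $L$. Take $h\in C^\infty(\R^n)$ equal to $0$ near $0$ and to $1$ for large $|\eta|$. Starting from $r_0=\chi_cI$, define
\[
q_m=h(\eta)\,\ell^{-1}r_m,\qquad r_{m+1}(y,D)=r_m(y,D)-Lq_m(y,D).
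\]
Since $L$ is differential, all these symbols vanish for $y\notin\supp\chi_c$. By (L1) and Cramer's rule, $(h\ell^{-1})_{ij}$ is a symbol of order $\nu_j-\mu_i$ over $\supp\chi_c'$. The Leibniz rule then gives, inductively,
\[
(r_m)_{ij}\in\Sym^{\nu_j-\nu_i-m},\qquad (q_m)_{ij}\in\Sym^{\nu_j-\mu_i-m}.
\]
If $q\sim\sum q_m$ has the same support property, then $Lq(y,D)=\chi_c-r(y,D)$ with $r\in\Sym^{-\infty}$, again supported over $\supp\chi_c$. Multiply on the right by $\chi_c'$, sum over $c$, and use Lemma~\ref{smooth}(a).
\end{proof}

The next result is the only place where the pencil is used.

\begin{prop}
\label{dense}
The subspace $L\cR+\cF$ is dense in $\cR$.
\end{prop}

\begin{proof}
Let $K\in\cR$ and regard $H=\theta K$ as a function on $\Pi\times\R^n$. For such a function, \eqref{kern} says that for each $\alpha'$ the translates
\[
(t,\omega)\mapsto(\partial'^{\alpha'}H)(t+t',\omega;x'),\qquad x'\in\R^n,
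\]
have columns in a bounded subset of $\cS(\Pi)$. Apply the maps $G_\eps$ of Lemma~\ref{approx}, for $B_L$, in the first variable. They are continuous and commute with translations and with $\partial'$. Hence $H_\eps=G_\eps H$ also satisfies \eqref{kern}, and $\theta B_LH_\eps\to\theta^2K$ in $\cR$. Now $\theta H_\eps$ and $\theta'H_\eps$ belong to $\cR$, and
\[
K-L(\theta H_\eps)
=\bigl(\theta^2K-\theta B_LH_\eps\bigr)+(1-\theta^2)K-(L\theta-\theta B_L)\,\theta'H_\eps .
\]
The first term on the right tends to $0$. For each $\eps$, the other two lie in $\overline\cF$ by (L2) and Lemma~\ref{smooth}(b).
\end{proof}

\begin{prop}
\label{param}
For each neighbourhood $\cU$ of $0$ in $\cR$ there are matrices $P,P'$ with $ij$th entries in $\Psi^{\nu_j-\mu_i}$ such that
\[
LP=1-N-F,\qquad P'L=1-N'-F',
\]
where $N,N'\in\cU$ and $F,F'\in\cF$.
\end{prop}

\begin{proof}
Take $Q,R$ from Lemma~\ref{local}. By Proposition~\ref{dense} we can write $R=LT+N+F$ with $T\in\cR$, $N\in\cU$ and $F\in\cF$. Put $P=Q+T$. The formal adjoint $L^*$ has order $(-\nu,-\mu)$ and satisfies the same hypotheses, with model operator $B_L^*$. Apply the first identity to $L^*$ and $\cU^*$, and take adjoints.
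\end{proof}

\begin{thm}
\label{main}
Let $A$ be an admissible elliptic operator of order $(\mu,\nu)$, let $E$ be an admissible space and let $\beta\in\R\setminus\Gamma(A)$. Then $A:\X^\mu_\beta E\to\X^\nu_\beta E$ is Fredholm. Moreover
\begin{equation}
\label{range}
\X^\nu_\beta E=\Ran A^{(\beta)}+C_0^\infty .
\end{equation}
\end{thm}

\begin{proof}
Apply Proposition~\ref{param} to $L=L_\beta$. By Lemma~\ref{smooth}(a) we may choose $\cU$ so that its elements have norm less than $1$ on $\W^\mu E$ and $\W^\nu E$. By Lemma~\ref{bdd}, $P$ and $P'$ map $\W^\nu E$ to $\W^\mu E$. If $u\in\W^\mu E$ and $Lu=0$, then $u=(1-N')^{-1}F'u$, so the kernel is finite dimensional. Every $f\in\W^\nu E$ can be written as
\[
f=LP(1-N)^{-1}f+F(1-N)^{-1}f .
\]
The last term lies in the finite dimensional space $\Ran F\subset C_0^\infty$. So the range has finite codimension, hence is closed, and \eqref{range} holds.
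\end{proof}

\subsection{Regularity and stability of the index}

Fix $E$, and let $\beta_1<\beta_2$ lie outside $\Gamma(A)$. Since $e^{(\beta_1-\beta_2)t}$ is a uniform multiplier, $\X^\kappa_{\beta_2}E\subset\X^\kappa_{\beta_1}E$. Put
\[
V=\{u\in\X^\mu_{\beta_1}E: Au\in\X^\nu_{\beta_2}E\}\big/\X^\mu_{\beta_2}E .
\]
The inclusions and the map $A$ give an exact sequence
\[
0\to\Ker A^{(\beta_2)}\to\Ker A^{(\beta_1)}\to V\xrightarrow{A}\Coker A^{(\beta_2)}\to\Coker A^{(\beta_1)}\to0,
\]
in which surjectivity at the end follows from \eqref{range}. Therefore
\begin{equation}
\label{dimV}
\dim V=\Index A^{(\beta_1)}-\Index A^{(\beta_2)}.
\end{equation}

In the next result $\pi_\mu$ sets to zero the components $u_j$ with $\mu_j=0$.

\begin{thm}
\label{stab}
Let $E_1,E_2$ be admissible and let $\beta_1,\beta_2$ lie in one component of $\R\setminus\Gamma(A)$. If $u\in\X^\mu_{\beta_1}E_1$ and $Au\in\X^\nu_{\beta_2}E_2$, then $u\in\X^\mu_{\beta_2}E_2$ and
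\[
\|u\|_{\X^\mu_{\beta_2}E_2}\le C\bigl(\|Au\|_{\X^\nu_{\beta_2}E_2}+\|\pi_\mu u\|_{\X^\mu_{\beta_1}E_1}\bigr).
\]
The maps $A:\X^\mu_{\beta_j}E_j\to\X^\nu_{\beta_j}E_j$, $j=1,2$, have the same kernel and the same index.
\end{thm}

\begin{proof}
Suppose first that $\beta_1=\beta_2=\beta$, and put $L=L_\beta$. Choose $N'$ in Proposition~\ref{param} with norm less than $1$ on both $\W^\mu E_1$ and $\W^\mu E_2$. If $u\in\W^\mu E_1$ and $Lu\in\W^\nu E_2$, then
\[
v=(1-N')u=P'Lu+F'u
\]
belongs to both spaces. The series $u=\sum_m(N')^mv$ converges in both, so $u\in\W^\mu E_2$. It follows that $\Ker L$ and $C_0^\infty\cap\Ran L$ are the same for $E_1$ and $E_2$. By \eqref{range} the cokernel is isomorphic to $C_0^\infty/(C_0^\infty\cap\Ran L)$, so the indices agree.

Suppose next that $E_1=E_2$. The family $L_\beta$ is polynomial in $\beta$ and Fredholm for $\beta$ between $\beta_1$ and $\beta_2$, so its index is constant there. By \eqref{dimV} we get $V=0$, which is the regularity assertion. In general, change the space at the weight $\min(\beta_1,\beta_2)$ and then change the weight.

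For the estimate, note that $\pi_\mu u=0$ implies $Au=a(x,\xi)u$ for any $\xi$, so $\pi_\mu$ is injective on the kernel. Choose finitely many test functions $g_m$ such that the functionals $\langle\pi_\mu u,g_m\rangle$ separate the kernel. Together with $A$ they define an injective map on $\X^\mu_{\beta_2}E_2$ with closed range, and such a map is bounded below. Each functional is bounded by $C\|\pi_\mu u\|_{\X^\mu_{\beta_1}E_1}$.
\end{proof}

\subsection{The change in the index}
\label{jumpsec}

Call $w$ a \emph{$\lambda$-exponential} if $w=e^{i\lambda t}\sum_jt^jw_j(\omega)$, a finite sum with smooth $w_j$. Let $\cN_\lambda$ be the space of $\lambda$-exponentials with $Bw=0$. Its dimension is the algebraic multiplicity of $\lambda$ for the pencil. Indeed, $\Phi\mapsto\operatorname{Res}_{z=\lambda}e^{izt}\Phi(z)$ is a bijection onto $\cN_\lambda$ from the polar parts $\Phi$ at $\lambda$ for which $\fB\Phi$ is holomorphic.

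\begin{thm}
\label{jump}
If $E$ is admissible and $\beta_1<\beta_2$ lie outside $\Gamma(A)$, then
\[
\Index A^{(\beta_1)}-\Index A^{(\beta_2)}=\sum_{\beta_1<\im\lambda<\beta_2}\dim\cN_\lambda .
\]
\end{thm}

\begin{proof}
By Theorem~\ref{stab} we may take $E=L^2$. For large $s$ the operator $A-\theta(x/s)(A-A_0)$ is admissible elliptic and has the same pencil as $A$. It also has the same two indices, since by (L2) and Lemma~\ref{bdd} the perturbation tends to $0$ in norm. So we may assume that $L=L_0$ equals $B$ for large $t$.

Let $\cH_\beta$ be the space of smooth functions on $\R^n$ with all derivatives in $e^{-\beta t}\X_0L^2$. By \eqref{range}, each class in $V$ contains some $u$ with $Au\in C_0^\infty$. Theorem~\ref{stab}, applied with the Sobolev spaces $H^l$ at each of the two weights, thus shows that multiplication by $e^{-\mu t}$ identifies $V$ with
\[
\{u\in\cH_{\beta_1}:Lu\in\cH_{\beta_2}\}\big/\cH_{\beta_2}.
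\]
Only the behaviour of $u$ for large $t$ matters here, and in that region $D_t$ commutes with $L$. So $D_t$ acts on the finite dimensional space $V$, and splits it into generalised eigenspaces $V_\lambda$.

For a non-zero $\lambda$-exponential $w$ we have
\begin{equation}
\label{growth}
\theta w\in\cH_\beta\iff\im\lambda>\beta .
\end{equation}
Hence $w\mapsto\theta w$ embeds $\cN_\lambda$ in $V_\lambda$ when $\beta_1<\im\lambda<\beta_2$. By \eqref{dimV} it suffices to show that every non-zero class in every $V_\lambda$ arises in this way.

Let $V_\lambda\ne0$, and let $u$ represent an eigenvector; we may suppose that $u$ is supported in $t\ge0$. Since $B-\fB(\lambda)$ is divisible by $D_t-\lambda$, we have $\fB(\lambda)u\in\cH_{\beta_2}$. If $\fB(\lambda)$ were invertible, (S2) would give $u\in\cH_{\beta_2}$, which is false. Therefore $\im\lambda\in\Gamma(A)$, and in particular $\im\lambda\ne\beta_2$. By the Fourier transform, $D_t-\lambda$ is then invertible on the space $\cH$ of functions on $\Pi$ with all derivatives in $e^{-\beta_2t}L^2(\Pi)$.

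Now let $u$ represent any non-zero class in $V_\lambda$. For some $m$ we have $(D_t-\lambda)^m\theta u\in\cH$, so this function equals $(D_t-\lambda)^mv$ with $v\in\cH$. Then $w=\theta u-v$ is a $\lambda$-exponential, and $\theta w$ represents the same class as $u$. Since $\theta w\in\cH_{\beta_1}\setminus\cH_{\beta_2}$, \eqref{growth} gives $\beta_1<\im\lambda<\beta_2$. Finally $Bw$ is a $\lambda$-exponential with $\theta Bw\in\cH_{\beta_2}$, so $Bw=0$ by \eqref{growth}.
\end{proof}

\begin{thebibliography}{KNW}

\bibitem[AN]{AN} S.~Agmon and L.~Nirenberg, \emph{Properties of solutions of ordinary differential equations in Banach space}, Comm. Pure Appl. Math. 16 (1963), 121--239.

\bibitem[AV]{AV} M.~S.~Agranovich and M.~I.~Vishik, \emph{Elliptic problems with a parameter and parabolic problems of general type}, Russian Math. Surveys 19 (1964), no.~3, 53--157.

\bibitem[B]{B} R.~Beals, \emph{Characterization of pseudodifferential operators and applications}, Duke Math. J. 44 (1977), 45--57.

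\bibitem[DL]{DL} S.~Dyatlov and Z.~Li, \emph{A quick introduction to $b$-calculus}, notes for lectures at MSRI, 2024.

\bibitem[E]{E} D.~M.~Elton, \emph{Fredholm properties of elliptic operators on $\R^n$}, Dissertationes Math. 399 (2001), 1--72. Results are numbered as in arXiv:math/0012020.

\bibitem[H]{H} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators III}, Springer, 1985.

\bibitem[K]{K} V.~A.~Kondrat'ev, \emph{Boundary value problems for elliptic equations in domains with conical or angular points}, Trudy Moskov. Mat. Obshch. 16 (1967), 209--292.

\bibitem[KNW]{KNW} M.~Kohr, V.~Nistor and W.~L.~Wendland, \emph{Layer potentials and essentially translation invariant pseudodifferential operators on manifolds with cylindrical ends}, arXiv:2308.06308.

\bibitem[La]{La} P.~D.~Lax, \emph{A Phragm\'en--Lindel\"of theorem in harmonic analysis and its application to some questions in the theory of elliptic equations}, Comm. Pure Appl. Math. 10 (1957), 361--389.

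\bibitem[LM]{LM} R.~B.~Lockhart and R.~C.~McOwen, \emph{Elliptic differential operators on noncompact manifolds}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 12 (1985), 409--447.

\bibitem[Ma]{Ma} R.~Mazzeo, \emph{Elliptic theory of differential edge operators I}, Comm. Partial Differential Equations 16 (1991), 1615--1664.

\bibitem[Me]{Me} R.~B.~Melrose, \emph{The Atiyah--Patodi--Singer Index Theorem}, A~K~Peters, 1993.

\bibitem[MN]{MN} M.~Mitrea and V.~Nistor, \emph{Boundary value problems and layer potentials on manifolds with cylindrical ends}, Czechoslovak Math. J. 57 (2007), 1151--1197.

\bibitem[MP]{MP} V.~G.~Maz'ya and B.~A.~Plamenevskii, \emph{Estimates in $L_p$ and in H\"older classes and the Miranda--Agmon maximum principle for solutions of elliptic boundary value problems in domains with singular points on the boundary}, Math. Nachr. 81 (1978), 25--82.

\bibitem[T]{T} H.~Triebel, \emph{Theory of Function Spaces II}, Birkh\"auser, 1992.

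\bibitem[W]{W} N.~Wiener, \emph{Tauberian theorems}, Ann. of Math. (2) 33 (1932), 1--100.

\end{thebibliography}

\end{document}
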